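\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\def\qed{\hfill $\Box$\medskip}
\def\IC{{\bf C}}
\def\cH{{\cal H}}
\def\Re{{\rm Re}\,}
\def\tr{{\rm tr}\,}

\begin{document}
\begin{center}
{\large{\bf A direct proof that the higher rank numerical range is non-empty}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent
{\large{\bf Abstract}}

{\sl
A short proof is given of the theorem of Li, Poon and Sze that an
$n$-by-$n$ complex matrix has non-empty rank-$k$ numerical range
whenever $n \ge 3k-2$. We take a $k$-by-$k$ compression that is as close
as possible to a scalar matrix. If it is not scalar, then three linear
equations in at least four unknowns lead to a closer one. The half plane
description of the range, canonical forms and Helly's theorem are not
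needed. The minimization method is due to Zhang and Liu, whose results
leave out the critical case $n = 3k-2$ for $k \ge 3$.
}

\section{Introduction}

Write $M_n$ for the set of complex $n \times n$ matrices, and call an
$n \times k$ matrix $X$ an {\it isometry} if $X^*X = I_k$. Motivated by
quantum error correction, Choi, Kribs and \.Zyczkowski \cite{CKZ} studied
the {\it rank-$k$ numerical range}
$$\Lambda_k(A) = \{\lambda \in \IC : X^*AX = \lambda I_k
\hbox{ for some } n \times k \hbox{ isometry } X\}$$
of $A \in M_n$. The Toeplitz-Hausdorff theorem states that the classical
numerical range $\Lambda_1(A)$ is convex; see \cite[Chapter 1]{HJ}.
For $k > 1$, the set $\Lambda_k(A)$ can be empty.

Li, Poon and Sze \cite{LPS} proved that it is never empty when
$k < n/3+1$, that is, when $n \ge 3k-2$, and that this bound is sharp.
They applied Helly's theorem to the formula
\begin{equation}\label{half}
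\Lambda_k(A) = \bigcap_{\theta \in [0,2\pi)}
\{\mu \in \IC : 2\,\Re (e^{i\theta}\mu) \le
\lambda_k(e^{i\theta}A + e^{-i\theta}A^*)\}
\end{equation}
of Li and Sze \cite{LS}, where $\lambda_k$ denotes the $k$th largest
eigenvalue. Most of the work lies in (\ref{half}). Its proof in \cite{LS}
first settles normal matrices, by induction and the converse of the
interlacing theorem. It then goes through the three types of blocks in the
canonical form of a matrix under ${}^*$congruence.

Another approach is to minimize the distance from $X^*AX$ to the scalar
matrices, much as Roudneff \cite{R} proved Tverberg's theorem by minimizing
a sum of squared distances. Zhang \cite{Z} and Liu \cite{Liu} have recently
done this for families of Hermitian matrices, using second variations.
For a single complex matrix, Zhang's bound (which we quote from
\cite[Section 2]{Liu}) gives $\Lambda_k(A) \ne \emptyset$ when
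$n \ge 3k-1$. Liu's theorem gives the sharp bound for $k = 2$, by a
quaternionic argument special to that rank. Neither result covers
$n = 3k-2$ with $k \ge 3$. This suggests the following.

\medskip\noindent
{\bf Problem} Prove the sharp bound for all $k$ directly, without
(\ref{half}).

\medskip
Section 2 contains such a proof. The Toeplitz-Hausdorff theorem is the only
result on numerical ranges that it uses. The function being minimized, its
expansion (compare \cite[Lemma 5]{Liu}), and the device of cancelling an
unknown second order term between several variations are found in the work
of Zhang and Liu. The new step is to give the minimizing compression a zero
diagonal and then move just two basis vectors. This reaches $3k-2$ for every
$k$, with no division into cases. For completeness, we also include the
sharpness example and the two corollaries from \cite{LPS}.

\section{Results and proofs}

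We use the Frobenius norm $\|M\| = (\tr M^*M)^{1/2}$, and the following
observation of Parker \cite{P}: {\it a matrix $B \in M_k$ of trace zero is
unitarily similar to a matrix with zero diagonal.} Indeed, the convex set
$\Lambda_1(B)$ contains the diagonal entries of $B$, and hence their mean
$0$. So a unitary similarity makes the $(1,1)$ entry zero. The complementary
principal submatrix still has trace zero, and induction applies.

\begin{theorem}\label{main}
If $k \ge 1$ and $n \ge 3k-2$, then $\Lambda_k(A) \ne \emptyset$ for
all $A \in M_n$.
\end{theorem}

\noindent{\it Proof.}
Minimize $\|X^*AX - \lambda I_k\|$ over all $n \times k$ isometries $X$ and
all $\lambda \in \IC$. For a given $X$ the best $\lambda$ is
$\tr(X^*AX)/k$, so by compactness there is a minimizer $(X_0,\lambda_0)$.
Replacing $A$ by $A - \lambda_0 I_n$, we may assume that $\lambda_0 = 0$.
Then $B = (b_{ij}) = X_0^*AX_0$ has trace zero, and
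$\|B\| \le \|X^*AX\|$ for every $n\times k$ isometry $X$.
We claim that $B = 0$, so that $0 \in \Lambda_k(A)$.

Suppose $B \ne 0$. By Parker's observation, we can choose an orthonormal
basis of $\IC^n$, beginning with a basis of the range of $X_0$, in which
$$A = \begin{pmatrix} B & P^* \\ Q & E \end{pmatrix},
\qquad b_{11} = \cdots = b_{kk} = 0, \qquad b_{12} \ne 0.$$

We first record two consequences of minimality. Given an $(n-k) \times k$
matrix $Z$, put $L = P^*Z + Z^*Q$. For real $t$, the isometry
$$X_t = \begin{pmatrix} I_k \\ tZ \end{pmatrix}(I_k + t^2Z^*Z)^{-1/2}$$
satisfies
$$X_t^*AX_t = B + tL
+ t^2\left(Z^*EZ - \tfrac12 Z^*ZB - \tfrac12 BZ^*Z\right) + O(t^3),$$
and $\|X_t^*AX_t\|^2$ is smallest at $t = 0$. The coefficient of $t$ in this
function is $2\,\Re\tr(B^*L) = 2\,\Re\tr\big(Z^*(PB+QB^*)\big)$.
It vanishes for every $Z$, so
\begin{equation}\label{first}
PB + QB^* = 0.
\end{equation}
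The coefficient of $t^2$ is nonnegative, so
\begin{equation}\label{second}
\|ZB\|^2 + \|ZB^*\|^2 \le 2\,\Re\tr(B^*Z^*EZ)
\qquad \hbox{whenever } L = 0.
\end{equation}

Next we find a nonzero $Z$ with $L = 0$. Let $p_j$ and $q_j$ be the columns
of $P$ and $Q$, and let $W$ be the space of vectors in $\IC^{n-k}$
orthogonal to $p_j$ and $q_j$ for all $j \ge 3$. Then
$$\dim W \ge (n-k) - 2(k-2) \ge 2.$$
Since $b_{11} = b_{22} = 0$, the first two columns of (\ref{first}) show that
$b_{21}p_2 + \bar b_{12}q_2$ and $b_{12}p_1 + \bar b_{21}q_1$ are orthogonal
to $W$. Thus, with $c = -b_{21}/\bar b_{12}$,
$$w^*q_2 = c\,w^*p_2 \quad \hbox{and} \quad p_1^*w = c\,q_1^*w
\qquad \hbox{for all } w \in W.$$
Take $Z = [\,y \ \ z \ \ 0 \ \cdots \ 0\,]$ with $y, z \in W$. Then
$$L = \begin{pmatrix}
p_1^*y + y^*q_1 & p_1^*z + y^*q_2 \\
p_2^*y + z^*q_1 & p_2^*z + z^*q_2 \end{pmatrix} \oplus 0_{k-2}
= \begin{pmatrix}
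c\alpha + \bar\alpha & c\bar\gamma \\
\gamma & \bar\beta + c\beta \end{pmatrix} \oplus 0_{k-2},$$
where
$$\alpha = q_1^*y, \qquad \beta = z^*p_2, \qquad \gamma = p_2^*y + z^*q_1.$$
These are three complex linear functions of the pair $(y,\bar z)$, which
ranges over a complex vector space of dimension $2\dim W \ge 4$. Hence
$\alpha = \beta = \gamma = 0$ has a solution $(y,z) \ne (0,0)$, and for it
$L = 0$.

The pair $(iy,-iz)$ is also a solution, and passing to it reverses the
sign of
$$\tr(B^*Z^*EZ) = \bar b_{12}\,y^*Ez + \bar b_{21}\,z^*Ey.$$
So we may assume that the right side of (\ref{second}) is at most $0$, which
forces $ZB = ZB^* = 0$. But the second column of $ZB$ is $b_{12}y$, and the
first column of $ZB^*$ is $\bar b_{12}z$. Hence $y = z = 0$, a contradiction.
\qed

Taking $k = 2$ gives the statement conjectured in \cite{CHKZ} and first
proved in \cite{LPS}.

\begin{corollary}
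Every square complex matrix of order at least $4$ has non-empty rank-$2$
numerical range.
\end{corollary}

The hypothesis $n \ge 3k-2$ was needed only to get $\dim W \ge 2$. The
example from \cite{LPS} shows that it cannot be weakened.

\begin{theorem}
If $1 \le n \le 3k-3$, then $\Lambda_k(A) = \emptyset$ for some
$A \in M_n$.
\end{theorem}

\noindent{\it Proof.}
Let $A$ be a diagonal matrix whose diagonal entries are vertices of a fixed
nondegenerate triangle in $\IC$, each vertex being used at most $k-1$ times.
Suppose $X^*AX = \lambda I_k$ for an isometry $X$, and let $\zeta$ be a
vertex. The range of $X$ has dimension $k$, so it contains a unit vector $v$
vanishing in all the positions where $\zeta$ occurs. Then $\lambda = v^*Av$
lies on the side opposite $\zeta$. Thus $\lambda$ lies on all three sides,
which is impossible.
\qed

The proof of Theorem \ref{main} compares $X_0$ only with nearby isometries.
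It therefore shows more: if $n \ge 3k-2$, then every {\it local} minimizer
$(X,\lambda)$ of $\|X^*AX - \lambda I_k\|$ satisfies $X^*AX = \lambda I_k$.
For $k = 2$ this was noted in \cite{Liu}.

\medskip
Finally, for a bounded operator $A$ on a Hilbert space $\cH$, define
$\Lambda_k(A)$ as before, using isometries $X : \IC^k \rightarrow \cH$.
Applying Theorem \ref{main} to the compression of $A$ to a subspace of
dimension $3k-2$, we obtain the infinite dimensional result of \cite{LPS}.

\begin{corollary}
A bounded operator on an infinite dimensional complex Hilbert space has
non-empty rank-$k$ numerical range for every positive integer $k$.
\end{corollary}

\end{document}
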